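\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{exmp}{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The Limits of Noisy Aggregation]{The Limits of Noisy Aggregation for Differentially Private Longitudinal Linear Regression}
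\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Most differentially private regression methods in use access the data only by adding Gaussian noise to sums of bounded contributions. Examples are noisy gradient descent, perturbed sufficient statistics, and private averaging of local regressions. We determine, up to logarithmic factors, how many users such methods need when the covariance of the $d$ covariates is unknown and its condition number may be quasi-polynomial. With $T$ observations per user and privacy budget $\mu$, the answer is $d^{3/2}/(\mu\min\{T,d\})$. Below this threshold no such method predicts appreciably better than the zero vector. This holds for Gaussian data, for arbitrary contributions, and even when the same users are queried adaptively many times. Above the threshold, an algorithm that releases only noisy counts is consistent. Unrestricted private mechanisms need only about $d/\mu$ users, so noisy aggregation is polynomially suboptimal for short panels and for ordinary item-level regression.
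\end{abstract}

\maketitle

\section{Introduction}

Differential privacy (DP) limits what a released statistic can reveal about any one person \citep{dwork2006}. The definition allows arbitrary randomized procedures, but those in common use have a much narrower form. Each person contributes a vector of bounded norm, the vectors are summed, and Gaussian noise is added. The step is then repeated, with contributions chosen in light of the earlier results. We call this \emph{noisy aggregation}. It goes back to \citet{blum2005} and includes private gradient methods \citep{bassily2014,abadi2016}.

For linear regression with $d$ covariates, the known methods of this form pay one of two prices. Gradient methods need a sample size that grows polynomially in the condition number $\kappa$ of the covariates \citep{varshney2022,liu2023}. Methods that first learn a preconditioner depend only logarithmically on $\kappa$, but need order $d^{3/2}$ samples \citep{kamath2019}. That many are necessary for privately learning a covariance matrix in spectral norm \citep{kamath2022}. Neither price is forced on regression by privacy itself. \citet{liu2022} and \citet{brown2024} use nearly linear sample sizes at any condition number, the latter in polynomial time. Their mechanisms test the stability of the whole dataset and are not noisy aggregations. It is natural to ask whether better clipping or adaptive preconditioning would let the simple methods do as well.

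The question also arises for longitudinal data. There each user contributes $T$ observations, and user-level DP protects them jointly \citep{levy2021,ghazi2023,roth2025}. \citet{sopa2026} fit one regression per user and average the fits privately. They argue that this often improves on perturbing sufficient statistics, and they develop estimation and inference under temporal dependence. Their guarantees assume fixed dimension, well-conditioned covariates, and panels long enough for each user to estimate the whole coefficient vector. Both approaches that they compare rest on noisy aggregation, and their work leaves open what it can achieve outside this regime.

Existing lower bounds do not answer these questions. Those of \citet{cai2021} and \citet{chen2025} for regression with a trusted curator apply to all private mechanisms, so they cannot separate one class from another. The same is true of the bounds of \citet{gaucher2026} for mean estimation with unknown covariance. Separations are known between the central model and the local, shuffle and pan-private models, for tasks such as learning parities \citep{kasiviswanathan2011,cheu2021}. To our knowledge, none was known for linear regression against sums that may be taken repeatedly over the same users.

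Our contributions are the following.
\begin{enumerate}[(a)]
\item \textbf{A lower bound for noisy aggregation:} With fewer than a constant times $d^{3/2}/(\mu\min\{T,d\})$ users, no aggregation mechanism with budget $\mu$ has appreciably smaller risk than the estimate zero (Theorem~\ref{thm:lower}). The hard instances are Gaussian, and $\log\kappa$ is polylogarithmic in the size of the problem.
\item \textbf{A matching algorithm:} Back-substitution with private medians attains this threshold for every $T$, up to logarithmic factors (Theorem~\ref{thm:upper}). Thus a form of aggregating local regressions is optimal within the class.
\item \textbf{A polynomial separation:} An unrestricted mechanism solves the same problem with about $d/\mu$ users (Corollary~\ref{cor:gap}). For $T=1$, the $d^{3/2}$ barrier is therefore caused by noisy aggregation and not by privacy.
\item \textbf{Tools for adaptive reuse of a sample:} We show that a transcript of noisy sums can be approximately simulated from a few users, and that each user's likelihood ratio is approximately a sum of terms involving few other users. A Fourier argument combines these two facts.
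\end{enumerate}

Section~\ref{sec:prelim} fixes the privacy notion and the model. Section~\ref{sec:agg} defines aggregation mechanisms and states their two structural properties. Section~\ref{sec:lower} gives the lower bound, Section~\ref{sec:upper} the upper bounds, and Section~\ref{sec:disc} the limitations. All proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $\|v\|_\Sigma^2=v^\tr\Sigma v$. The Euclidean and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The standard normal distribution function is $\Phi$, and $\KL$ is the Kullback--Leibler divergence. The Fourier transform is $\hat F(\xi)=\int F(z)e^{-i\ip{\xi}{z}}dz$. The letters $c,C$ denote positive absolute constants that may change from line to line. Throughout, $d\ge2$ and $0<\mu\le1$.

\subsection{Gaussian differential privacy}

A dataset consists of $T$ observations for each of $n$ users. Two datasets are neighbors if they differ only in the observations of one user.

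\begin{definition}[\citealp{dong2022}]
A mechanism $\mathcal A$ satisfies user-level Gaussian DP with parameter $\mu$, written $\mu$-uGDP, if for all neighbors $X,X'$ and all events $E$,
\[
\P(\mathcal A(X)\in E)\le\Phi\big(\Phi^{-1}(\P(\mathcal A(X')\in E))+\mu\big).
\]
\end{definition}

\begin{proposition}[\citealp{dong2022}]\label{prop:gdp}
If a statistic changes by at most $\Delta$ in Euclidean norm between neighbors, then adding $N(0,\Delta^2\mu^{-2}I)$ to it is $\mu$-uGDP. The adaptive composition of $\mu_r$-uGDP mechanisms, $r\in[R]$, is $(\sum_r\mu_r^2)^{1/2}$-uGDP. Post-processing preserves these guarantees.
\end{proposition}

\subsection{The regression model}

We observe $y_{i,t}=\beta^\tr x_{i,t}+\varepsilon_{i,t}$ for $i\in[n]$ and $t\in[T]$.

\begin{assumption}\label{ass:model}
The pairs $(x_{i,t},y_{i,t})\in\R^d\times\R$ are iid and centered Gaussian, and $\varepsilon_{i,t}$ is independent of $x_{i,t}$. With $\Sigma=\E[x_{i,t}x_{i,t}^\tr]$,
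\[
\kappa^{-1}I\preceq\Sigma\preceq I,\qquad \E[y_{i,t}^2]=1,\qquad \|\beta\|_\Sigma\le1/2 .
\]
The bound $\kappa$ is known, while $\beta$ and $\Sigma$ are not.
\end{assumption}

The excess mean squared prediction error of an estimate is $\|\hat\beta-\beta\|_\Sigma^2$. We use the risk
\[
\mathcal R_\kappa(\hat\beta)=\sup_{\beta,\Sigma}\E\min\{1,\|\hat\beta-\beta\|_\Sigma\}.
\]
The estimate $\hat\beta=0$ has risk $1/2$. A lower bound for this model also holds for any larger model that allows temporal dependence or non-Gaussian data.

\section{Noisy aggregation}\label{sec:agg}

\subsection{Definition and examples}

We allow users to pool their data in blocks, and we allow each round to use a random batch of blocks.

\begin{definition}\label{def:agg}
Fix $N\le n/b$ disjoint blocks of $b$ users each, and let $Z_u$ denote the $M=bT$ observations of block $u$. Fix a sampling rate $q\in(0,1]$ with $qN\ge\max\{1,d/M\}$. An \emph{aggregation mechanism} with $R$ rounds and budget $\mu$ releases the transcript $W=(W_1,\dots,W_R)$, where
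\begin{equation}\label{eq:agg}
W_r=\sum_{u=1}^N\omega_{r,u}\,\phi_{r,u}(Z_u;W_1,\dots,W_{r-1})+\zeta_r .
\end{equation}
The noises $\zeta_r\sim N(0,I)$ and the coins $\omega_{r,u}\sim\mathrm{Bernoulli}(q)$ are independent and are not released. Each $W_r$ may have any finite dimension. The $\phi_{r,u}$ are arbitrary measurable maps such that
\begin{equation}\label{eq:budget}
\|\phi_{r,u}\|\le1\quad\text{for all }r,\qquad q^2\sum_{r=1}^R\|\phi_{r,u}\|^2\le\mu^2,
\end{equation}
for every $u$, every value of $Z_u$ and every transcript. An \emph{aggregation estimator} is a measurable function of $W$.
\end{definition}

The condition on $q$ says that an average batch holds at least one block and at least $d$ observations. Randomized estimators are covered, because $W$ may contain coordinates of pure noise.

Suppose a procedure is shown to be $\mu$-uGDP by applying Proposition~\ref{prop:gdp} to a sequence of sums over blocks. Subtract from each summand its value at a fixed point and rescale the noise to unit variance. The result satisfies \eqref{eq:budget} with $q=1$.

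\begin{exmp}
In noisy gradient descent, $\phi_{r,u}$ is a clipped gradient. The loss, the clipping rule and any preconditioner may depend on the past transcript. Momentum and noisy Newton steps are allowed. DP-SGD with Poisson sampling and noise multiplier $\varsigma\ge1$ has budget $q\sqrt R/\varsigma$. This is within a constant factor of its limiting GDP parameter $q(R(e^{1/\varsigma^2}-1))^{1/2}$ \citep{bu2020}.
\end{exmp}

\begin{exmp}
Adding Gaussian noise to clipped versions of $X^\tr X$ and $X^\tr Y$ is an aggregation mechanism. So are the recursive preconditioners of \citet{kamath2019} and \citet{biswas2020}.
\end{exmp}

\begin{exmp}
Subsample-and-aggregate \citep{nissim2007} is covered whenever the block estimates are combined through noisy counts and noisy clipped sums. The estimator of \citet{sopa2026} has this form with $b=1$, provided its trimmed sums are divided by the noisy count of retained users in place of the exact count.
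\end{exmp}

\subsection{Two structural properties}

Let $\P_Z$ be the law of the mechanism on a fixed dataset $Z=(Z_u)_{u\le N}$. The first property is that a few blocks suffice to simulate the transcript, at a controlled cost in divergence. The idea of replacing a dataset by a small subsample is familiar from private query release \citep{blum2013}.

\begin{lemma}\label{lem:compress}
Let $1\le m\le qN$, and let $J=(J_1,\dots,J_m)$ be iid uniform on $[N]$. Let $\Q_{J,Z_J}$ be the law of $W$ when the sum in \eqref{eq:agg} is replaced by $\frac{qN}{m}\sum_{a\le m}\phi_{r,J_a}$. Let $\Q_0$ be its law when the sum is replaced by zero. Then, as laws of $W$,
\[
\E_J\,\KL(\P_Z\,\|\,\Q_{J,Z_J})\le\frac{N^2\mu^2}{m},\qquad \KL(\P_Z\,\|\,\Q_0)\le N^2\mu^2 .
\]
\end{lemma}

For $B\subseteq[N]$, let $\P_Z^{-B}$ be the law obtained by omitting the blocks in $B$ from every sum. Write $\P_Z^{-u}$ when $B=\{u\}$. Let $L_u$ be the likelihood ratio of $\P_Z$ to $\P_Z^{-u}$ for the transcript together with the coins of the other blocks. Throughout, put
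\[
\ell=\log(2ndTR).
\]
The second property is that $L_u$ is nearly a sum of terms that each involve few blocks.

\begin{lemma}\label{lem:degree}
Let $D\ge C\ell$ be an integer and let $u\in[N]$. There is a family $\mathcal M_u$ of at most $e^{D^2}$ triples $(\Omega,B,f)$, not depending on $Z$, such that for every $Z$
\[
\E_Z^{-u}\Big|L_u-e^{D^2}\sum_{(\Omega,B,f)\in\mathcal M_u}\Omega\,f(W,Z_B)\Big|\le C2^{-D}.
\]
In each triple, $\Omega$ is a product of coins of blocks other than $u$, the set $B\ni u$ has at most $D+1$ blocks, and $f$ is measurable with $|f|\le1$.
\end{lemma}

\section{A lower bound for longitudinal linear regression}\label{sec:lower}

\subsection{Set-up}

Write $d=p+k$. In the hard instances the covariate is a multiple of $(g,w)$, where
\begin{equation}\label{eq:hard}
w=Ag+z,\qquad g\sim N(0,I_p),\qquad
\begin{pmatrix}z\\y\end{pmatrix}\sim N\left(0,\begin{pmatrix}I_k&\theta\\\theta^\tr&1\end{pmatrix}\right),
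\end{equation}
and $g$ is independent of $(z,y)$. The matrix $A\in\R^{k\times p}$ is random with very large entries. All the signal is carried by the small deviation $z$ of the covariate from the graph of $A$.

A bounded function of $(g,w)$ can respond, on average, to a change in $\ip{\xi}{z}$ only if it is tuned to the vector $A^\tr\xi$. The next lemma shows that a fixed function is very unlikely to be tuned to many independent directions $\xi$.

Let $\mathcal H$ be a separable complex Hilbert space. Let $\Psi:\R^p\times\R^k\to\mathcal H$ be bounded and measurable, and zero for $w$ outside a bounded set. For $\tau>0$ and a subspace $U\subseteq\R^k$, define
\[
F_A(z)=\E_g\Psi(g,Ag+z),\qquad
\mathcal E_\Psi(A,U)=\int\|\hat F_A(\xi)\|^2\,\one\{\dist(\xi,U)>\tau\}\,d\xi .
\]

\begin{lemma}\label{lem:fourier}
Let $A=A_0+KG\Pi$, where $A_0$ is fixed, $K>0$, the matrix $G\in\R^{k\times p}$ has iid $N(0,1)$ entries, and $\Pi$ is an orthogonal projection of rank $p'$. Put $V=(2\pi)^k\int\E_g\|\Psi(g,w)\|^2dw$. For $1\le h<k$, the map $U\mapsto\mathcal E_\Psi(A,U)$ is continuous on the subspaces of dimension $h$, and for $\epsilon>0$
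\[
\P\Big(\min_{\dim U=h}\mathcal E_\Psi(A,U)\ge\epsilon\Big)\le\Big(\frac{V}{\epsilon\,(K\tau)^{p'}}\Big)^{h}.
\]
\end{lemma}

The principle that each further vector nearly orthogonal to a random subspace costs order $d$ bits underlies the memory lower bounds of \citet{dagan2019} and \citet{marsden2022}. Our use of Plancherel's identity is a continuous analog of the statistical query bound for parities \citep{blum1994}.

\subsection{The main result}

\begin{theorem}\label{thm:lower}
There are absolute constants $c_0>0$ and $C_0\ge1$ with the following property. Admit Assumption~\ref{ass:model} with $\log\kappa\ge C_0\ell^2$, and suppose that
\begin{equation}\label{eq:few}
n\mu\le c_0\sqrt{d\log\kappa}\;\max\Big\{1,\frac{d}{T\ell}\Big\}.
\end{equation}
Then every aggregation estimator with $R$ rounds and budget $\mu$ has $\mathcal R_\kappa(\hat\beta)\ge0.45$. In particular, this holds whenever $n\mu\le c_0\,d^{3/2}/\min\{T,d\}$.
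\end{theorem}

The proof is in Appendix~\ref{app:lower}. Its outline for $M=1$, ignoring logarithms, is as follows. We collect all the functions in Lemma~\ref{lem:degree} into one $\Psi$, which is determined by $W$. By Lemma~\ref{lem:compress}, $W$ holds only about $n^2\mu^2/d$ bits about $A$ beyond what $p/2$ observations reveal. Lemma~\ref{lem:fourier} then confines the sensitivity of $\Psi$ to a subspace $U(W,A)$ of dimension about $n^2\mu^2/d^2$. Orthogonally to $U$, the transcript is almost uncorrelated with the score of every observation. A score identity, of the kind used by \citet{cai2023}, shows that this part of $\theta$ is not learned. It is nearly all of $\theta$ unless $n^2\mu^2$ is of order $d^3$.

The last step needs $U$ not to depend on $\theta$. This is where Lemma~\ref{lem:degree} is used, since the functions $f(W,\cdot)$ are known once $W$ is known. For a general mechanism, the likelihood ratio of a user may depend jointly on all the other users, and together they nearly determine $A$.

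\section{Upper bounds}\label{sec:upper}

\subsection{Back-substitution with private medians}

A block with $2d$ observations can fit its own regression. Averaging these fits with isotropic noise would lose a power of $\kappa$ in prediction error. Algorithm~\ref{alg:back} instead fixes one coefficient at a time and lets every block refit the remaining ones. Each coefficient is a private median, found by the standard noisy bisection \citep[see, e.g.,][]{huang2021}.

\begin{algorithm}
\caption{Private back-substitution}\label{alg:back}
\begin{algorithmic}[1]
\STATE \textbf{Input:} Data, privacy parameter $\mu$, bound $\kappa$
\STATE \textbf{Set:} $b\gets\lceil2d/T\rceil$, $N\gets\lfloor n/b\rfloor$, $L\gets\lceil\log_2(4nT\sqrt\kappa)\rceil$
\STATE For each block $u\in[N]$, let $G^u$ be the upper triangular Cholesky factor of $[X_u\;Y_u]^\tr[X_u\;Y_u]$, or $I_{d+1}$ if this matrix is singular
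\FOR{$j=d,d-1,\dots,1$}
\STATE $\tilde\beta_{u,j}\gets\big(G^u_{j,d+1}-\sum_{j<l\le d}G^u_{j,l}\hat\beta_l\big)/G^u_{j,j}$ for $u\in[N]$
\STATE $\mathcal I\gets[-2\sqrt\kappa,2\sqrt\kappa]$
\FOR{$L$ steps}
\STATE $a\gets$ midpoint of $\mathcal I$, \quad $S\gets\#\{u:\tilde\beta_{u,j}\le a\}+N(0,dL/\mu^2)$
\STATE $\mathcal I\gets$ the left half of $\mathcal I$ if $S\ge N/2$, and the right half otherwise
\ENDFOR
\STATE $\hat\beta_j\gets$ midpoint of $\mathcal I$
\ENDFOR
\STATE \textbf{Output:} $\hat\beta$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
Let $R=dL$, and suppose that $n\ge Cn_0$, where
\[
n_0=\frac{\sqrt{dL\ell}}{\mu}\max\Big\{1,\frac dT\Big\}.
\]

\textbf{(a) Privacy.} Algorithm~\ref{alg:back} is an aggregation estimator with $R$ rounds and budget $\mu$, and it satisfies $\mu$-uGDP.

\textbf{(b) Error bound.} Under Assumption~\ref{ass:model}, with probability at least $1-1/(nT)$,
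\[
\|\hat\beta-\beta\|_\Sigma^2\le C\Big(\frac{d\ell}{nT}+\max\Big\{1,\frac dT\Big\}\frac{d^2L\ell}{n^2\mu^2T}\Big).
\]
\end{theorem}

The bound in (b) is $O(n_0/n)$, so the risk tends to zero as $n/n_0\to\infty$. When $\log\kappa\ge C_0\ell^2$ we have $L\asymp\log\kappa$. Then $n_0$ exceeds the threshold in \eqref{eq:few} by a factor $O(\ell^{3/2})$. The dependence on $d$, $T$, $\mu$ and $\log\kappa$ in Theorem~\ref{thm:lower} is therefore sharp up to this factor.

\subsection{Unrestricted mechanisms}

Nearly linear sample sizes are known under $(\varepsilon,\delta)$-DP \citep{liu2022,brown2024}. To make the comparison under the same privacy notion, we record a routine application of the exponential mechanism \citep{mcsherry2007}.

\begin{proposition}\label{prop:em}
Let $\alpha\in(0,1)$ and $n\mu\ge C\alpha^{-4}d\log(2\kappa/\alpha)$. There is a $\mu$-uGDP estimator with $\mathcal R_\kappa(\hat\beta)\le\alpha$ that uses one observation per user.
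\end{proposition}

Combining this with Theorems~\ref{thm:lower} and~\ref{thm:upper} gives the separation.

\begin{corollary}\label{cor:gap}
Fix $\mu\in(0,1]$, $\alpha\in(0,0.45)$ and $a\ge2$. Let $d\to\infty$ with $T\le d$ and $\kappa=\exp(\log^3d)$. The least number of users for which an aggregation estimator with budget $\mu$ and at most $d^a$ rounds has risk at most $\alpha$ is
\[
\Omega\big(d^{3/2}/T\big)\quad\text{and}\quad O\big(d^{3/2}\log^2(d)/T\big).
\]
An unrestricted $\mu$-uGDP estimator attains this risk with $O(d\log^3d)$ users.
\end{corollary}

The gap is polynomial for $T\le d^{1/2-c}$. Under $(\varepsilon,\delta)$-DP with constant $\varepsilon$ and inverse polynomial $\delta$, the reduction of \citet{ghazi2023} lowers the unrestricted bound to $d/\sqrt T$ users, up to logarithms. That is polynomially smaller than $d^{3/2}/T$ for all $T\le d^{1-c}$.

\section{Discussion}\label{sec:disc}

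Short-range dependence does not change the threshold. Suppose each user's series is stationary and geometrically $\beta$-mixing, with a marginal law as in Assumption~\ref{ass:model}. Keeping one observation in every $O(\ell)$ gives data within total variation distance $1/(nT)$ of an iid sample \citep{yu1994}. Theorem~\ref{thm:upper} then applies with $T$ reduced by a logarithmic factor. Its proof does use the Gaussian marginal.

Three questions remain open. First, the hard instances have quasi-polynomial condition number. This comes from the factors $e^{D^2}$ in Lemma~\ref{lem:degree}, and we have not proved the bound for $\kappa$ polynomial in $d$. Second, Definition~\ref{def:agg} excludes amplification by subsampling with batches of fewer than $d$ observations. Third, Algorithm~\ref{alg:back} pools users when $T<2d$. If pooling is forbidden, the lower bound still holds, but it need not be tight when $1\ll T\ll d$.

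\appendix

\section{Auxiliary results}

\begin{lemma}\label{lem:fano}
For probability measures $\P,\Q$ and an event $E$ with $\Q(E)\le\delta<1$,
\[
\P(E)\le\frac{\KL(\P\|\Q)+\log2}{\log(1/\delta)}.
\]
\end{lemma}
\begin{proof}
Data processing applied to $\one_E$ gives $\KL(\P\|\Q)\ge\P(E)\log(1/\delta)-\log2$.
\end{proof}

\begin{lemma}\label{lem:gauss}
For $\|\theta\|\le1/2$, let $\pi_\theta$ be the density of $(z,y)$ in \eqref{eq:hard}, and let $s=\nabla_\theta\log\pi_\theta$. Then $\pi_\theta\le1$ and $\E\|s\|^2\le Ck$. Let $e$ be a unit vector and let $F:\R^k\times\R\to[-1,1]$ be integrable. Write $\hat F$ for its Fourier transform in $z$. For $\tau>0$,
\[
\big|\E[\ip{e}{s}F(z,y)]\big|\le C\tau+C\Big(\iint|\hat F(\xi,y)|^2\,\one\{|\ip{\xi}{e}|>\tau\}\,d\xi\,dy\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
The covariance matrix has eigenvalues in $[1/2,3/2]$, so $\pi_\theta\le1$. The identity of \citet{plackett1954}, which follows by differentiating the characteristic function, gives
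\[
\ip{e}{s}\,\pi_\theta=\partial_e\partial_y\pi_\theta,
\]
where $\partial_e$ is the derivative in $z$ along $e$. Thus $\ip{e}{s}$ is a centered product of two Gaussian variables of bounded variance, and $\E\ip{e}{s}^2\le C$. Summing over a basis bounds $\E\|s\|^2$. Since $\pi_\theta\le1$, we also have $\|\partial_e\partial_y\pi_\theta\|_{L^2}\le C$. Moreover $\|\partial_y\pi_\theta\|_{L^1}\le C$.

Fix a smooth even $\chi:\R\to[0,1]$ with compact support and $\chi=1$ on $[-1,1]$. Let $\varrho$ have Fourier transform $\chi(\cdot/\tau)$, so that $\|\varrho'\|_{L^1}=C\tau$. Put $F_0(z,y)=\int F(z-te,y)\varrho(t)\,dt$. Then $|\partial_eF_0|\le C\tau$, and integration by parts gives
\[
\Big|\int F_0\,\partial_e\partial_y\pi_\theta\Big|=\Big|\int\partial_eF_0\,\partial_y\pi_\theta\Big|\le C\tau .
\]
The remainder $F-F_0$ has Fourier transform $\hat F(\xi,y)(1-\chi(\ip{\xi}{e}/\tau))$. The Cauchy--Schwarz inequality and Plancherel's identity bound its contribution by the second term.
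\end{proof}

\begin{lemma}[Bartlett decomposition; {\citealp[Theorem 3.2.14]{muirhead1982}}]\label{lem:bartlett}
Let $E\in\R^{M\times(d+1)}$ have iid $N(0,1)$ entries, with $M\ge d+1$. Write $E^\tr E=H^\tr H$, with $H$ upper triangular and positive on the diagonal. The entries of $H$ are independent, $H_{j,j}^2\sim\chi^2_{M-j+1}$, and $H_{j,l}\sim N(0,1)$ for $l>j$.
\end{lemma}

\begin{lemma}[\citealp{massart1990}]\label{lem:dkw}
The empirical distribution function of $N$ iid real variables is uniformly within $\gamma$ of their distribution function with probability at least $1-2e^{-2N\gamma^2}$.
\end{lemma}

\section{Proofs of Section \ref{sec:agg}}

We abbreviate $\phi_{r,u}(Z_u;W_1,\dots,W_{r-1})$ to $\phi_{r,u}$.

\subsection{Proof of Lemma \ref{lem:compress}}
\begin{proof}
Apply the chain rule over rounds, then convexity of $\KL$ to condition on the coins of each round. This gives
\[
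\E_J\KL(\P_Z\|\Q_{J,Z_J})\le\frac12\sum_{r=1}^R\E\Big\|\sum_u\omega_{r,u}\phi_{r,u}-\frac{qN}m\sum_{a\le m}\phi_{r,J_a}\Big\|^2 .
\]
On the right, $W$ has law $\P_Z$ and is independent of $J$. Given $W_1,\dots,W_{r-1}$, the two sums are independent and have the same mean $q\sum_u\phi_{r,u}$. The $r$th expectation is therefore at most $(q+q^2N/m)\sum_u\E\|\phi_{r,u}\|^2$. Since $m\le qN$, we have $q\le q^2N/m$. Summing over $r$ and using \eqref{eq:budget} proves the first bound. For the second, use
\[
\E\Big\|\sum_u\omega_{r,u}\phi_{r,u}\Big\|^2\le(q+q^2N)\sum_u\E\|\phi_{r,u}\|^2
\]
and $qN\ge1$ in the same way.
\end{proof}

\subsection{Proof of Lemma \ref{lem:degree}}
\begin{proof}
Work under $\P_Z^{-u}$. Put $\nu_r=\|\phi_{r,u}\|^2\le1$ and
\begin{equation}\label{eq:ar}
a_r=\ip{\zeta_r}{\phi_{r,u}}=\ip{W_r}{\phi_{r,u}}-\sum_{v\ne u}\omega_{r,v}\ip{\phi_{r,v}}{\phi_{r,u}} .
\end{equation}
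For complex $\lambda$, define
\[
\Lambda(\lambda)=\prod_{r=1}^R\big(1-q+qe^{\lambda a_r-\lambda^2\nu_r/2}\big)=\sum_{j\ge0}\Lambda_j\lambda^j .
\]
Including block $u$ shifts $W_r$ by $\phi_{r,u}$ with probability $q$, so $L_u=\Lambda(1)$.

Given the earlier rounds, $a_r\sim N(0,\nu_r)$. The squared modulus of the $r$th factor therefore has conditional mean $1+q^2(e^{|\lambda|^2\nu_r}-1)$. For $|\lambda|=2$ this is at most $\exp(e^4q^2\nu_r)$. Hence
\[
\E\Big[|\Lambda(\lambda)|^2\exp\Big(-e^4q^2\sum_r\nu_r\Big)\Big]\le1,
\]
and \eqref{eq:budget} gives $\E|\Lambda(\lambda)|^2\le C$. By Cauchy's formula, $\|\Lambda_j\|_{L^2}\le C2^{-j}$. Thus $\Lambda_{\le D}=\sum_{j\le D}\Lambda_j$ satisfies
\[
\|L_u-\Lambda_{\le D}\|_{L^2}\le C2^{-D},\qquad\|\Lambda_{\le D}\|_{L^2}\le C .
\]

Substitute \eqref{eq:ar} and expand the exponentials. This writes $\Lambda_{\le D}$ as a polynomial of degree at most $D$ in the $R(N+1)$ variables
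\[
\ip{W_r}{\phi_{r,u}},\qquad\nu_r,\qquad\omega_{r,v}\ip{\phi_{r,v}}{\phi_{r,u}}\quad(v\ne u).
\]
Its coefficients lie in $[-1,1]$, since this holds for each factor and different factors involve different variables. It has at most $(R(N+1)+1)^D\le e^{D^2}$ monomials.

Variables of the last two kinds are bounded by one. Clip those of the first kind at $\pm(N+D^2)$, and call the resulting sum $\bar\Lambda$. Each term of $\bar\Lambda$ is a product of coins times a function of $W$, $Z_u$ and at most $D$ other blocks. That function is bounded by $(N+D^2)^D\le e^{D^2}$. So $\bar\Lambda$ has the required form, and $|\bar\Lambda|\le e^{2D^2}$.

By \eqref{eq:ar}, clipping has no effect unless some $|a_r|$ exceeds $D^2$. This has probability at most $2Re^{-D^4/2}$. By the Cauchy--Schwarz inequality,
\[
\E|\Lambda_{\le D}-\bar\Lambda|\le(C+e^{2D^2})\,(2Re^{-D^4/2})^{1/2}\le2^{-D}.\qedhere
\]
\end{proof}

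\section{Proofs of Section \ref{sec:lower}}

\subsection{Proof of Lemma \ref{lem:fourier}}
\begin{proof}
Let $\hat\Psi(g,\xi)$ be the Fourier transform in $w$, and put $v(\xi)=\E_g\|\hat\Psi(g,\xi)\|^2$. By Plancherel's identity, $\int v=V$. A change of variables gives
\[
\hat F_A(\xi)=\E_g\big[\hat\Psi(g,\xi)\,e^{i\ip{A^\tr\xi}{g}}\big].
\]
So $\hat F_A(\xi)$ depends on $A$ only through $A^\tr\xi$, and $\|\hat F_A\|^2\le v$. The set $\{\xi:\dist(\xi,U)=\tau\}$ has measure zero, so continuity in $U$ follows by dominated convergence.

Call $(\xi_1,\dots,\xi_h)$ \emph{separated} if $\delta_a=\dist(\xi_a,\mathrm{span}(\xi_1,\dots,\xi_{a-1}))$ exceeds $\tau$ for every $a$. Define
\[
I(A)=\int_{\text{separated}}\ \prod_{a=1}^h\|\hat F_A(\xi_a)\|^2\,d\xi_1\cdots d\xi_h .
\]
On the event in the lemma, $\mathcal E_\Psi(A,U)\ge\epsilon$ for every $U$ of dimension at most $h$. Integrating in the order $\xi_h,\dots,\xi_1$ then gives $I(A)\ge\epsilon^h$.

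Now fix a separated tuple. Given $A^\tr\xi_1,\dots,A^\tr\xi_{a-1}$, the vector $A^\tr\xi_a$ is Gaussian with covariance $K^2\delta_a^2\Pi$. Expand the square using an independent copy $g'$ of $g$. The conditional mean of $\|\hat F_A(\xi_a)\|^2$ is at most
\begin{align*}
&\E_{g,g'}\Big[\|\hat\Psi(g,\xi_a)\|\,\|\hat\Psi(g',\xi_a)\|\,e^{-K^2\delta_a^2\|\Pi(g-g')\|^2/2}\Big]\\
&\qquad\le v(\xi_a)\sup_g\E_{g'}e^{-K^2\delta_a^2\|\Pi(g-g')\|^2/2}
=v(\xi_a)\,(1+K^2\delta_a^2)^{-p'/2}.
\end{align*}
The inequality bounds the product of the two norms by the mean of their squares. Successive conditioning and Tonelli's theorem give $\E I(A)\le(V(K\tau)^{-p'})^h$. Markov's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}
\begin{proof}
Let $D=\lceil C_1\ell\rceil$. We first choose $C_1$ large, then $C_0$ large, and then $c_0$ small.

\medskip
\textbf{Step 1: large blocks.} Suppose $M>d/(2\cdot10^5D)$. Then $b\ge\max\{1,d/(2\cdot10^5DT)\}$, and \eqref{eq:few} gives $N\mu\le CC_1c_0\sqrt{d\log\kappa}$.

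Draw $e$ uniformly from the unit sphere of $\R^d$. Take $\Sigma=I-(1-\kappa^{-1})ee^\tr$ and $\beta=\sqrt\kappa\,e/2$. If $\|\hat\beta-\beta\|_\Sigma\le0.48$, then $\ip{\hat\beta}{e}\ge0.02\sqrt\kappa$, and the part of $\hat\beta$ orthogonal to $e$ has norm at most $0.48$. The angle between $\hat\beta$ and $e$ is then at most $24/\sqrt\kappa$.

When $W\sim\Q_0$ is independent of $e$, this event has probability at most $(C/\sqrt\kappa)^{d-1}\le\kappa^{-d/8}$. By Lemmas~\ref{lem:compress} and~\ref{lem:fano}, its true probability is at most
\[
\frac{8(N^2\mu^2+\log2)}{d\log\kappa}\le0.05 .
\]
The risk is therefore at least $0.48\cdot0.95>0.45$.

\medskip
\textbf{Step 2: the prior for small blocks.} From now on $M\le d/(2\cdot10^5D)$. Since $T\le M$ and $NM\le nT$, condition \eqref{eq:few} implies
\begin{equation}\label{eq:NM}
NM\mu\le c_0\,d^{3/2}\sqrt{\log\kappa}\,/\ell .
\end{equation}
Set
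\[
k=\Big\lfloor\frac{d}{1000DM}\Big\rfloor,\quad p=d-k,\quad h=\Big\lfloor\frac k{100}\Big\rfloor,\quad K=(\kappa/16)^{1/8},\quad\tau=K^{-1/2}.
\]
Then $k\ge200$, $p\ge d/2$, and $\log K\ge\frac1{16}\log\kappa\ge20D^2$.

Let $A$ have iid $N(0,K^2)$ entries. Independently, let $\theta$ be uniform on the ball of radius $1/2$ in $\R^k$. Given $(A,\theta)$, generate iid observations by \eqref{eq:hard}, with $x=(g,w)/(2K^2)$. Write $\P$ for the joint law of the parameters, the data and the mechanism. Define $\P^{-B}$ and $\P^{-u}$ in the same way from $\P_Z^{-B}$ and $\P_Z^{-u}$.

By Markov's inequality, $\P(\|A\|_F>K^2)\le kp/K^2\le10^{-4}$. If $\|A\|_F\le K^2$, the map $(g,z)\mapsto(g,w)$ and its inverse have norm at most $2K^2$. Then $\kappa^{-1}I\preceq\Sigma\preceq I$. Also $\beta^\tr x=\theta^\tr z$, so Assumption~\ref{ass:model} holds.

Write $\hat\beta=2K^2(a,\tilde\theta)$ with $\tilde\theta\in\R^k$. Then
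\[
(\hat\beta-\beta)^\tr x=(a+A^\tr\tilde\theta)^\tr g+(\tilde\theta-\theta)^\tr z .
\]
Let $\hat\theta$ be the projection of $\tilde\theta$ onto the ball of radius $1/2$. It satisfies $\|\hat\theta-\theta\|\le\min\{1,\|\hat\beta-\beta\|_\Sigma\}$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\E\|\hat\theta-\theta\|\ge0.46 .
\end{equation}

\medskip
\textbf{Step 3: the subspace $U(W,A)$.} Let $\mathcal J$ index all choices of a block $u$, an observation in that block, and a triple $(\Omega,B,f)\in\mathcal M_u$. Then $|\mathcal J|\le nTe^{D^2}\le K$.

For $j\in\mathcal J$, let $f_j$ be $f$ times the indicator that all the $w$ and $y$ coordinates in $Z_B$ lie in $[-K^3,K^3]$. For fixed $W$, regard $f_j$ as a function of two arguments. The first is the covariate $(g,w)$ of the chosen observation. The second consists of its response and of all the other observations in $Z_B$. Equip the second argument with the measure $\lambda_j$ that is standard Gaussian in each $g$ coordinate and Lebesgue in each $w$ and $y$ coordinate. Define
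\[
\Psi_W(g,w)=\big(f_j(W;(g,w),\cdot)\big)_{j\in\mathcal J}\in\mathcal H=\bigoplus_{j\in\mathcal J}L^2(\lambda_j).
\]
This function is determined by $W$. The quantity $V$ of Lemma~\ref{lem:fourier} satisfies
\[
V\le(2\pi)^k\,|\mathcal J|\,(2K^3)^{(k+1)(D+1)M}\le K^{18kDM}\le K^{p/20}.
\]
Let $\mathcal F_1$ be the event that $\min_{\dim U=h}\mathcal E_{\Psi_W}(A,U)\ge K^{-p/10}$.

Put $m=\lfloor p/(2M)\rfloor$, so that $d/(8M)\le m\le qN$. Adjoin the independent indices $J$ of Lemma~\ref{lem:compress} to $\P$. Let $\Q$ give $(A,\theta,Z,J)$ the same law, but draw $W$ from $\Q_{J,Z_J}$.

Let $\Pi$ project onto the orthogonal complement of the vectors $g$ in the blocks $J$. It has rank at least $p/2$. Condition on $J$, on $\theta$, on the triples $(g,z,y)$ in these blocks, and on $A(I-\Pi)$. These determine $Z_J$. Under $\Q$, the matrix $A\Pi$ is thus conditionally independent of $W$ and distributed as $KG\Pi$. Lemma~\ref{lem:fourier} gives
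\[
\Q(\mathcal F_1)\le\big(K^{p/20}K^{p/10}K^{-p/4}\big)^h=K^{-hp/10}.
\]

By \eqref{eq:NM}, $N^2\mu^2/m\le8c_0^2d^2\log\kappa/(M\ell^2)$. Also $hp\log K\ge c\,d^2\log\kappa/(DM)$. Lemmas~\ref{lem:compress} and~\ref{lem:fano} now yield
\[
\P(\mathcal F_1)\le\frac{N^2\mu^2/m+\log2}{(hp/10)\log K}\le10^{-4}.
\]

Let $\mathcal F=\mathcal F_1\cup\{\|A\|_F>K^2\}$, so that $\P(\mathcal F)\le2\cdot10^{-4}$. On $\mathcal F$, put $U=\R^k$. Off $\mathcal F$, let $U$ be the first member of a fixed dense sequence of $h$-dimensional subspaces for which $\mathcal E_{\Psi_W}(A,U)<K^{-p/10}$. It exists by continuity. Then $U$ is a measurable function of $(W,A)$, and for every value of $(W,A)$,
\begin{equation}\label{eq:energy}
\mathcal E_{\Psi_W}(A,U)\le K^{-p/10}.
\end{equation}

\medskip
\textbf{Step 4: the score orthogonally to $U$.} Let $e=e(W,A,\theta)\in U^\perp$ be measurable with $\|e\|\le1$. Fix one observation in a block $u$, and let $s$ be its score from Lemma~\ref{lem:gauss}. We claim that
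\begin{equation}\label{eq:score}
|\E\ip{e}{s}|\le C\sqrt d\,2^{-D}.
\end{equation}

We have $\E\ip{e}{s}=\E^{-u}[\ip{e}{s}L_u]$. Apply Lemma~\ref{lem:degree} conditionally on $(A,\theta,Z)$, and use $\E\|s\|\le C\sqrt d$. This gives
\begin{equation}\label{eq:expand}
|\E\ip{e}{s}|\le C\sqrt d\,2^{-D}+e^{2D^2}\max_{(\Omega,B,f)\in\mathcal M_u}\big|\E^{-u}[\ip{e}{s}\,\Omega f]\big| .
\end{equation}

Fix a triple, with corresponding index $j\in\mathcal J$. The vector $e$ is zero unless $\|A\|_F\le K^2$. For such $A$, Markov's inequality bounds the conditional probability that $f\ne f_j$ by
\[
(D+1)M(K^4+k+1)K^{-6}\le\tau^2 .
\]
Replacing $f$ by $f_j$ therefore changes the expectation by at most $C\sqrt d\,\tau$.

Under $\P^{-u}$ and given $(A,\theta)$, the chosen observation is independent of $W$, the coins and all other observations. Integrate over it with these held fixed, and put $F(z,y)=\E_gf_j(W;(g,Ag+z),(y,\dots))$. Since $e\perp U$, the inequality $|\ip{\xi}{e}|>\tau\|e\|$ implies $\dist(\xi,U)>\tau$. Lemma~\ref{lem:gauss} gives
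\[
\big|\E^{-u}[\ip{e}{s}\,\Omega f_j]\big|\le C\tau+C\,\E^{-u}Y,
\]
where
\[
Y^2=\iint|\hat F(\xi,y)|^2\,\one\{\dist(\xi,U)>\tau\}\,d\xi\,dy .
\]
The variable $Y$ depends on $W$, $A$ and the other observations in $Z_B$.

Under $\P^{-B}$ and given $(A,\theta)$, those observations are independent of $W$. Each has density $\pi_\theta(w-Ag,y)\le1$ with respect to the Gaussian--Lebesgue measure of Step~3. By \eqref{eq:energy},
\[
\E^{-B}[Y^2\mid W,A,\theta]\le\mathcal E_{\Psi_W}(A,U)\le K^{-p/10}.
\]

It remains to return from $\P^{-B}$ to $\P^{-u}$. Put $\Delta_r=\sum_{v\in B\setminus\{u\}}\omega_{r,v}\phi_{r,v}$. Given the data and all coins, the likelihood ratio of $\P^{-u}$ to $\P^{-B}$ is $\exp(\sum_r\ip{\zeta_r}{\Delta_r}-\frac12\sum_r\|\Delta_r\|^2)$. By \eqref{eq:budget}, the bound $1/q\le NM/d$, and \eqref{eq:NM},
\[
\sum_r\|\Delta_r\|^2\le\frac{D^2\mu^2}{q^2}\le c_0^2\,\frac{D^2}{\ell^2}\,d\log\kappa\le\frac p{20}\log K .
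\]
The square of the likelihood ratio is $\exp(\sum_r\|\Delta_r\|^2)$ times an exponential martingale of mean one. Its mean is therefore at most $K^{p/20}$. By the Cauchy--Schwarz inequality, $\E^{-u}Y\le K^{-p/40}\le\tau$.

The maximum in \eqref{eq:expand} is thus at most $C\sqrt d\,\tau$. Since $\tau\le e^{-10D^2}$, this proves \eqref{eq:score}.

\medskip
\textbf{Step 5: integration by parts in $\theta$.} Let $P$ project onto $U^\perp$, and let $S$ be the sum of the scores of the $NM$ observations. Put $\psi(\theta)=\frac12(\frac14-\|\theta\|^2)$. This function vanishes on the boundary of the support of $\theta$, and $\nabla\psi=-\theta$.

Given $(A,Z,W)$, the density of $\theta$ on the ball is proportional to $\prod\pi_\theta(w-Ag,y)$, while $P$ and $\hat\theta$ are constant. Apply the divergence theorem to $\psi(\theta)P(\theta-\hat\theta)$ times this density. We obtain
\begin{equation}\label{eq:stein}
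\E\ip{\theta}{P(\theta-\hat\theta)}=\E[\psi\,(k-\dim U)]+\E\ip{\psi P(\theta-\hat\theta)}{S}.
\end{equation}
By \eqref{eq:score} with $e=\psi P(\theta-\hat\theta)$, the last term is at most $CnT\sqrt d\,2^{-D}\le10^{-3}$ in absolute value.

The variable $8\psi$ has the $\mathrm{Beta}(1,k/2)$ law. Hence $\E\psi=1/(4(k+2))$ and $\E\psi^2\le1/(8k^2)$. Since $\dim U\le h+k\one_{\mathcal F}$,
\[
\E[\psi\,(k-\dim U)]\ge\frac14\Big(\frac k{k+2}-\frac hk-\sqrt{2\P(\mathcal F)}\Big)\ge0.24 .
\]
The left side of \eqref{eq:stein} is at most $\frac12\E\|\hat\theta-\theta\|$. So $\E\|\hat\theta-\theta\|\ge0.478$, which proves \eqref{eq:goal}.

The last sentence of the theorem follows from $\sqrt{\log\kappa}\ge\ell\ge1$.
\end{proof}

\section{Proofs of Section \ref{sec:upper}}

\subsection{Proof of Theorem \ref{thm:upper}}
\begin{proof}
(a) After rescaling, each count has the form \eqref{eq:agg} with $q=1$ and $\phi_{r,u}=\mu R^{-1/2}\one\{\tilde\beta_{u,j}\le a\}$. Changing one user changes each rescaled sum by at most $\mu R^{-1/2}$. Both claims follow, the second by Proposition~\ref{prop:gdp}.

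(b) Write the covariance of $(x,y)$ as $\Gamma^\tr\Gamma$, with $\Gamma$ upper triangular and positive on the diagonal. For $v\in\R^d$, put $\rho(v)=\Gamma(v^\tr,-1)^\tr$. Let $\sigma^2\le1$ be the error variance. Then $\rho_{d+1}(v)=-\sigma$ and $\|\rho(v)\|^2=\E(y-v^\tr x)^2$. Hence
\begin{equation}\label{eq:pyth}
\|v-\beta\|_\Sigma^2=\sum_{j\le d}\rho_j(v)^2 .
\end{equation}
The coordinate $\rho_j(v)$ depends only on $v_j,\dots,v_d$. Write $\rho_j=\rho_j(\hat\beta)$ and $s_j^2=\sum_{l=j+1}^{d+1}\rho_l^2$.

At step $j$, let $v^*$ be the vector that agrees with $\hat\beta$ beyond coordinate $j$ and has $\rho_l(v^*)=0$ for all $l\le j$. Then $\rho_j=\Gamma_{j,j}(\hat\beta_j-v_j^*)$.

By Lemma~\ref{lem:bartlett}, $G^u=H^u\Gamma$, where the $H^u$ are independent Bartlett factors. The definition of $\tilde\beta_{u,j}$ becomes
\[
\Gamma_{j,j}(\tilde\beta_{u,j}-v_j^*)=-\frac1{H^u_{j,j}}\sum_{l=j+1}^{d+1}H^u_{j,l}\,\rho_l .
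\]
The earlier steps used only rows $j+1,\dots,d$ of the $H^u$, and these are independent of row $j$. Given the earlier steps, the right sides are therefore iid over $u$. Each is $s_j/\sqrt{\nu}$ times a Student variable with $\nu=M-j+1\ge M/2$ degrees of freedom. Let $F_j$ be the conditional distribution function of $\tilde\beta_{u,j}$.

Put $\gamma=2\sqrt{\ell/N}+4\sqrt{dL\ell}/(N\mu)$. Since $\ell\le4dL$ and $b\le3\max\{1,d/T\}$, the condition $n\ge Cn_0$ makes $\gamma$ smaller than any prescribed absolute constant. Consider the event that all $d$ empirical distribution functions are uniformly within $\gamma$ of the $F_j$, and that all $R$ noise terms are at most $\gamma N$ in absolute value. By Lemma~\ref{lem:dkw} and the Gaussian tail bound, it fails with probability at most $4Re^{-8\ell}\le1/(nT)$. We work on this event.

We argue by downward induction on $j$. Suppose that $\sum_{l=j+1}^d\rho_l^2\le1$. Then $s_j^2\le2$, and \eqref{eq:pyth} gives
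\[
|v_j^*|\le\sqrt\kappa\,\|v^*\|_\Sigma\le\tfrac32\sqrt\kappa .
\]
So the initial interval contains the median of $F_j$. Throughout the bisection, $F_j$ is then at most $1/2+2\gamma$ at the left endpoint and at least $1/2-2\gamma$ at the right endpoint. The final interval has length at most $1/(nT)$. Student densities are bounded below on $[-1,1]$ by an absolute constant, and $\Gamma_{j,j}\le1$. It follows that
\[
|\rho_j|\le\frac{C\gamma}{\sqrt M}+\frac1{nT}\le\frac{C'\gamma}{\sqrt M}
\]
for an absolute constant $C'$. Since $M\ge2d$ and $\gamma$ is small, the squares of $d$ such bounds sum to at most one, and the induction continues.

By \eqref{eq:pyth}, $\|\hat\beta-\beta\|_\Sigma^2\le Cd\gamma^2/M$. Substituting $M=bT$ and $N\ge n/(2b)$ gives the stated bound.
\end{proof}

\subsection{Proof of Proposition \ref{prop:em}}
\begin{proof}
Let $\mathcal N$ be a Euclidean $(\alpha/4)$-net of the ball of radius $\sqrt\kappa$, with $\log|\mathcal N|\le d\log(12\sqrt\kappa/\alpha)$. Put $S(v)=\#\{i:|y_{i,1}-v^\tr x_{i,1}|\le1\}$. Output $v\in\mathcal N$ with probability proportional to $\exp(\mu S(v)/4)$.

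Changing one user changes each output probability by a factor of at most $e^{\mu/2}$. The resulting trade-off function is piecewise linear, with its vertex on the diagonal at $1/(1+e^{\mu/2})$. The Gaussian trade-off function is convex, has the same endpoints, and meets the diagonal at $\Phi(-\mu/2)$. For $\mu\le1$,
\[
\Phi(-\mu/2)\le\tfrac12-\tfrac\mu8\le1/(1+e^{\mu/2}).
\]
The mechanism is therefore $\mu$-uGDP.

We have $\E S(v)=n\,\eta(\sigma^2+\|v-\beta\|_\Sigma^2)$, where $\eta(t)=2\Phi(t^{-1/2})-1$ and $\sigma^2\in[3/4,1]$. The function $\eta$ is decreasing, with $\eta'\le-c$ on $[3/4,2]$. Some $v_0\in\mathcal N$ has $\|v_0-\beta\|_\Sigma\le\alpha/4$. Every $v$ with $\|v-\beta\|_\Sigma>\alpha/2$ then has $\E[S(v_0)-S(v)]\ge cn\alpha^2$.

By Hoeffding's inequality and a union bound, with probability at least $1-\alpha/4$, all such $v\in\mathcal N$ have $S(v_0)-S(v)\ge cn\alpha^2/2$. On this event one of them is selected with probability at most $|\mathcal N|\exp(-c\mu n\alpha^2/8)\le\alpha/4$. The risk is at most $\alpha/2+\alpha/4+\alpha/4=\alpha$.
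\end{proof}

\end{document}
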